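\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dev}{\mathfrak d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Uniqueness of static black holes in weakly coupled Lovelock gravity}
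\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-perturbative uniqueness theorem for static black holes in Lovelock gravity, in every spacetime dimension at least five and for couplings of either sign. An asymptotically flat static vacuum black hole with non-degenerate horizon and spin exterior is the Boulware--Deser--Wheeler solution, provided that the coupling length is at most a dimensional constant times its curvature scale. This scale is defined by a pointwise bound and a Hardy inequality for the curvature. The horizon may have any number of components, and the solution is not assumed to be close to a solution of the Einstein equations. The proof bounds the deviation from spherical symmetry by the mass of a conformally doubled metric, and then bounds this mass by a small multiple of the deviation.
\end{abstract}

\maketitle

\section{Introduction}

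In spacetime dimension $n+1\ge5$, the Einstein tensor is not the only symmetric divergence-free tensor built from a metric and its first two derivatives. By Lovelock's theorem \cite{Lov}, the general vacuum equation of this kind with an Einstein term and no cosmological constant is
\begin{equation}\label{lovelock}
\sum_{1\le k\le n/2}\frac{\alpha_k}{2^{k+1}}\,
\delta^{a\,c_1\cdots c_{2k}}_{b\,d_1\cdots d_{2k}}\,
R^{d_1d_2}{}_{c_1c_2}\cdots R^{d_{2k-1}d_{2k}}{}_{c_{2k-1}c_{2k}}=0,\qquad \alpha_1=1.
\end{equation}
The real constants $\alpha_k$ define the \emph{coupling length} $\ell=\max_{k\ge2}|\alpha_k|^{1/(2k-2)}$. The first two terms give Einstein--Gauss--Bonnet gravity, which appears in the low energy limit of string theory.

The spherical black holes of \eqref{lovelock} were found by Boulware and Deser \cite{BD} and by Wheeler \cite{Wh}. Put $\cP(\psi)=\sum_k\frac{(n-2)!}{(n-2k)!}\alpha_k\psi^k$. They are given by
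\begin{equation}\label{BDW}
-N^2dt^2+\frac{dr^2}{N^2}+r^2g_{S^{n-1}},\qquad N^2=1-r^2\psi,\qquad \cP(\psi)=\frac{2m}{r^n},
\end{equation}
where $\psi=\psi(r)$ is the root that tends to $0$ at infinity. If the mass $m$ is large compared with $\ell^{n-2}$, then $N^2$ has a simple zero at a radius $r_h\gg\ell$. We call the region $r\ge r_h$ the \emph{Boulware--Deser--Wheeler black hole} of mass $m$.

When $\ell=0$, every asymptotically flat static black hole with non-degenerate horizon is of this form. This is due to Israel \cite{Is} and Bunting and Masood-ul-Alam \cite{BM} in spacetime dimension four, and to Hwang \cite{Hw} and Gibbons, Ida and Shiromizu \cite{GIS} in higher dimensions. Much less is known when $\ell>0$. Spherical solutions were classified by Zegers \cite{Ze}. Rogatko \cite{Ro} studied uniqueness to first order in the Gauss--Bonnet coupling. De Lima, Gir\~ao and Nat\'ario \cite{LGN} treated pure Lovelock theories, for slices which are hypersurfaces of Euclidean space and satisfy an ellipticity condition. Kleihaus, Kunz and Radu \cite{KKR} found numerically that the Gauss--Bonnet term weakens the conical singularity of a static black ring without removing it. The strongest statement for \eqref{lovelock} that we know of is the recent one of Sharma and Sarkar \cite{SS}. Assuming a positive mass rigidity statement for Lovelock gravity, they obtain spherical symmetry order by order, for solutions which have a Taylor expansion in the couplings about the Schwarzschild metric. They leave open whether there is a non-perturbative uniqueness theorem.

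In this paper we prove such a theorem. It applies to a single solution at fixed couplings, in the regime where the higher-order terms in \eqref{lovelock} are small.

The main obstacle is that these terms obey no energy condition, while the classical proof rests on the \emph{equality} case of the positive mass theorem and so has no room for an error of the wrong sign. Moreover, the error does not vanish on \eqref{BDW}, so it has to be cancelled rather than estimated. Compactness does not help directly either, since the horizon may have arbitrarily many components of very different sizes.

We now describe the setting. A \emph{static black hole} is a triple $(M,g,N)$ with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item $(M,g)$ is a complete connected Riemannian $n$-manifold with compact non-empty boundary $\Sigma$. In the interior, $N>0$ and $-N^2dt^2+g$ solves \eqref{lovelock}.
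\item On the double of $M$, the even extension of $g$ and the odd extension of $N$ are smooth. On each component $\Sigma_i$ of $\Sigma$, $|\nabla N|$ is a constant $\kappa_i>0$.
\item Outside a compact set, $M$ is the exterior of a ball in $\mathbb R^n$. There the derivatives of order $k\geq0$ of $g_{ij}-\delta_{ij}$ and $N-1$ are $O(r^{-\gamma-k})$, for some $\gamma>\frac{n-2}2$.
\end{enumerate}
Condition (B2) says that the horizon is regular and non-degenerate. Let $\Rm$ be the curvature tensor of the Riemannian metric $\hat g=N^2d\tau^2+g$. Its components are the curvature of $g$ and $-\nabla^2N/N$, as for the spacetime metric, so $\hat g$ also solves \eqref{lovelock}. We define the \emph{curvature scale} $L$ as the largest number such that
\begin{equation}\label{scale}
\sup_M|\Rm|\le \frac1{L^{2}}\qquad\text{and}\qquad
\int_M|\Rm|^2\phi^2\le \frac1{L^{2}}\int_M|\nabla\phi|^2
\end{equation}
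for all compactly supported smooth $\phi$, not necessarily zero on $\Sigma$. By (B3) and Hardy's inequality, every static black hole has $L>0$.

\begin{thm}[Static uniqueness]\label{main}
For every $n\ge4$ there is $\ep_0>0$, depending only on $n$, with the following property. Let $(M,g,N)$ be a static black hole for \eqref{lovelock} such that $M$ is spin and $\ell^2\le\ep_0L^2$. Then $(M,g,N)$ is isometric to the Boulware--Deser--Wheeler black hole with the same ADM mass. In particular, $\Sigma$ is a single round sphere.
\end{thm}

\begin{rem}
(i) If $r_h\gg\ell$, the slice of \eqref{BDW} is uniformly equivalent to the exterior of a Euclidean ball of radius $r_h$, and $|\Rm|\le Cr_h^{n-2}r^{-n}$. Hence $L\ge c\,r_h$, and all sufficiently large spherical black holes satisfy the hypothesis.

(ii) If $\|\phi\|_{L^{2n/(n-2)}}^2\le C_S\|\nabla\phi\|_{L^2}^2$ on $M$, then $L^{-2}\le\max\{\|\Rm\|_{L^\infty},C_S\|\Rm\|_{L^n}^2\}$. Thus, in any family of spin solutions along which these two quantities stay bounded as $\ell\to0$, the members with small $\ell$ are exactly spherical. No regular dependence on the couplings is needed.

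(iii) The pointwise condition $\ell^2|\Rm|\ll1$ is the usual weak coupling condition, under which the Cauchy problem for \eqref{lovelock} is well posed \cite{KR}. We do not know whether the second inequality in \eqref{scale} can be dropped. The theorem makes no claim about strong coupling, degenerate horizons or non-spin exteriors.
\end{rem}

For $\ell=0$, the argument of \cite{BM,Hw,GIS} runs as follows.
\begin{description}
\item[Step 1] On the double of $M$, the metric $(\frac{1+N}2)^{4/(n-2)}g$ is scalar flat and has zero mass.
\item[Step 2] By the positive mass theorem this metric is flat.
\item[Conclusion] The static equations then force spherical symmetry.
\end{description}
For $\ell>0$, scalar flatness and zero mass can no longer be arranged together a priori. We keep the first property and prove the second.
\begin{description}
\item[Step 1] Make the double scalar flat by a conformal change, and let $\tilde m\ge0$ be the resulting mass.
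\item[Step 2] At each point, compare $\Rm$ with the curvature of the spherical solution having the same values of $N$ and $|\nabla N|$. This yields a total squared deviation $\cS$ of the curvature, and a similar quantity $\cZ$ for the conformal factor.
\item[Step 3] Prove $\cS\le C(\tilde m+\cZ)$ by means of harmonic spinors.
\item[Step 4] Prove $\tilde m+\cZ\le C(\ell/L)^2(\tilde m+\cZ+\cS)$ by means of the field equations.
\item[Conclusion] If $\ell/L$ is small, all three quantities vanish.
\end{description}
Step 4 is the main point. It involves a term which is \emph{linear} in the deviation and must nevertheless be bounded by the quadratic quantities. We reduce it to the fluxes of an almost conserved current through the components of $\Sigma$, and we control these fluxes with spinors twisted by a flat line bundle.

Several ingredients come from earlier work. Step 1 is the doubling used by Bray \cite{Br} for the mass--capacity inequality. Reading off a conformal factor from a spherical reference solution is an idea from the theory of static stars \cite{LM}, and it is applied to \eqref{lovelock} in \cite{SS}; here the reference mass varies from point to point. The deviation tensor in Step 2 is an analogue of the Mars--Simon tensor \cite{Ma}. Step 3 adapts the curvature estimates of Bray, Finster and Kath \cite{BF,FK}. The divergence identity in Lemma \ref{transport} is of the type found by Robinson \cite{Rob} and by Agostiniani and Mazzieri \cite{AM}.

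\subsection{Notations}
We rescale so that $L=1$ and put $\ep=\ell^2$, which is always assumed small in terms of $n$. Constants in $C$, $O(\cdot)$, $\lesssim$ and $\approx$ depend only on $n$, except in expansions as $r\to\infty$. The double of $M$ is $X=M_+\cup M_-$, with $\pm N\ge0$ on $M_\pm$. A bar denotes the pull-back of a function, tensor or set by the reflection of $X$. Norms, balls, averages and integrals refer to $(X,g)$, and we identify vectors with one-forms by $g$. The scalar curvature, Einstein tensor and Weyl tensor of $g$ are $R$, $G$ and $W$. The symbol $*$ denotes a linear combination of contractions.

Equation \eqref{lovelock} has the form $\Ric(\hat g)=Q(\Rm)$, where $Q$ is an $O(n+1)$-equivariant polynomial with coefficients $O(\ep)$ and without constant or linear part. Hence
\begin{equation}\label{field}
\Ric(g)=\frac{\nabla^2N}N+O(\ep|\Rm|^2),\qquad |R|+\Big|\frac{\Delta N}N\Big|\lesssim\ep|\Rm|^2.
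\end{equation}
Since $g$ has bounded curvature, volume doubling, the weak Harnack inequality and the local maximum principle hold on balls of bounded radius with uniform constants \cite{SC}. Interior derivative estimates are applied after pulling back by the exponential map. No bound on the injectivity radius is used.

\subsection{Organization of the paper}
Section \ref{sec:double} constructs the conformal metric and the spinors, and isolates an exceptional set. Section \ref{sec:model} introduces the deviation from the spherical solutions. Section \ref{sec:coercive} carries out Step 3. Section \ref{sec:linear} estimates the linear term, and Section \ref{sec:proof} completes the proof of Theorem \ref{main}. An interior estimate for curvature tensors is proved in the appendix.

\section{The conformal double and the exceptional set}\label{sec:double}

In this section we construct a scalar flat metric on $X$ and its harmonic spinors (Proposition \ref{spinors}). We then show that outside a set of controlled capacity the conformal factor is comparable with $1+N$ (Proposition \ref{good}).

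Let $\cL=-\Delta+c_nR$, where $c_n=\frac{n-2}{4(n-1)}$. By \eqref{scale} on $M_\pm$ and \eqref{field},
\begin{equation}\label{form}
\int|\Rm|^2\phi^2\le\int|\nabla\phi|^2\le2\int\big(|\nabla\phi|^2+c_nR\phi^2\big)
\end{equation}
whenever $\nabla\phi\in L^2$ and $\phi\to0$ at both ends. Thus $\cL$ satisfies the maximum principle and has a positive Green's function. Let $v>0$ be the solution of $\cL v=0$ which tends to $1$ at the end of $M_+$ and to $0$ at the end of $M_-$. Then $|\nabla v|\lesssim v$ by Harnack's inequality, and $\bar v\le v$ on $M_+$ by the maximum principle. Put
\[
\tilde g=v^{\frac4{n-2}}g,\qquad u=\frac{1+N}2,\qquad y=\frac uv .
\]
The metric $\tilde g$ is scalar flat. Let $m$ and $\tilde m$ be the ADM masses of $g$ and $\tilde g$ at the end of $M_+$.

Since $R$ and $\Delta N$ are $O(r^{-2\gamma-4})$, at this end we have expansions $N=1-m_1r^{2-n}+o(r^{2-n})$ and $v=1-m_2r^{2-n}+o(r^{2-n})$, which may be differentiated \cite{Ba}. In particular $\tilde m=m-2m_2$. Inserting $G=\nabla^2N+o(r^{-n})$ into the formula
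\[
m=-\frac1{(n-1)(n-2)|S^{n-1}|}\lim_{r\to\infty}\int_{S_r}r\,G(\partial_r,\partial_r)
\]
(see \cite{MT}) gives $m_1=m$. Therefore
\begin{equation}\label{yexp}
y=1-\tfrac12\tilde m\,r^{2-n}+o(r^{2-n})\qquad\text{at the end of }M_+.
\end{equation}
At the end of $M_-$, both $u$ and $v$ are $O(r^{2-n})$, with gradients $O(r^{1-n})$.

\begin{prop}[Harmonic spinors]\label{spinors}
Let $\mathbb S$ be the spinor bundle of $(X,\tilde g)$, possibly twisted by a flat Hermitian line bundle, and let $d$ be its rank. There is a section $\Psi$ of $\mathrm{Hom}(\mathbb C^d,\mathbb S)$ which solves the Dirac equation, tends to a given constant isometry at the end of $M_+$, and has operator norm at most $1$. With $|\Psi|^2=d^{-1}\tr\Psi^*\Psi$ and $\Gamma=|\tilde\nabla\Psi|_g$, we have $\Gamma\lesssim1$ and
\begin{equation}\label{witten}
\dv(v^2\nabla|\Psi|^2)=2v^2\Gamma^2,\qquad \int v^2\Gamma^2=\tfrac{n-1}2|S^{n-1}|\,\tilde m .
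\end{equation}
In particular, $\tilde m\ge0$.
\end{prop}

\begin{proof}
By the Lichnerowicz formula, \eqref{field} and \eqref{form}, the Dirac operator of $g$ satisfies $\int|D\phi|^2\ge\frac12\int|\nabla\phi|^2$ for compactly supported $\phi$. The usual construction \cite{Wi,Ba} therefore gives a $g$-harmonic spinor $\phi$ which tends to a given constant unit spinor at the end of $M_+$ and to $0$ at the other end. The refined Kato inequality $|\nabla|\phi||^2\le\frac{n-1}n|\nabla\phi|^2$ (see \cite{CGH}) yields $\cL\big(|\phi|^{(n-2)/(n-1)}\big)\le0$ weakly. Hence $|\phi|\le v^{(n-1)/(n-2)}$.

The spinor $v^{-(n-1)/(n-2)}\phi$ is $\tilde g$-harmonic, has length at most $1$, and depends linearly on its limit. This defines $\Psi$. Interior estimates give $\Gamma\lesssim1$ on $X$, and $\Gamma=O(r^{-1})$ at the end of $M_-$. The first identity in \eqref{witten} is the Lichnerowicz formula for $\tilde g$. When it is integrated, the end of $M_-$ contributes nothing and the end of $M_+$ contributes Witten's boundary term.
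\end{proof}

From now on $\Psi$ and $\Gamma$ refer to the untwisted bundle, and $f=1-|\Psi|^2\in[0,1]$. Twisted bundles are needed only for the next lemma, which lets us treat the components of $\Sigma$ independently.

\begin{lem}[Separation of the horizon components]\label{twist}
Given numbers $c_i\in[-1,1]$, there are Lipschitz functions $F_0:X\to[0,1]$ and $F_1:M_-\to[-1,1]$ such that $F_0\to1$ at both ends, $F_1=c_iF_0$ on $\Sigma_i$, and
\[
\int_Xv^2|\nabla F_0|^2+\int_{M_-}v^2|\nabla F_1|^2\lesssim\tilde m .
\]
\end{lem}

\begin{proof}
Choose unit complex numbers $\sigma_i$ with $\operatorname{Im}\sigma_i=c_i$. Glue the trivial line bundles on $M_\pm$ along $\Sigma_i$ by the factor $\sigma_i$. Let $\Psi'$ be the twisted section given by Proposition \ref{spinors}, with the same limit as $\Psi$. Then $d^{-1}\tr\Psi^*\Psi'$ is a pair of complex functions $h_\pm$ on $M_\pm$, with $|h_\pm|\le1$, $h_+\to1$ at infinity, and $h_-=\sigma_ih_+$ on $\Sigma_i$. By \eqref{witten} for $\Psi$ and $\Psi'$, we have $\int_{M_\pm}v^2|\nabla h_\pm|^2\lesssim\tilde m$. Extend $h_+$ evenly to $X$. Since $\bar v\le v$ on $M_+$, the extension obeys the same bound. Take $F_0=|h_+|^2$ and $F_1=\operatorname{Im}(h_+^*h_-)$, where $h_+^*$ is the complex conjugate of $h_+$.
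\end{proof}

We next collect some facts on potentials. Put $\cT h=v^{-1}\cL^{-1}h$, so that $-\dv(v^2\nabla\cT h)=vh$. Since $vf$ and $u-v$ tend to zero at both ends,
\[
f=\cT(2v\Gamma^2),\qquad y-1=\cT(\cL u).
\]
Let
\[
p=\frac{\bar v}{v+\bar v},\qquad \rho=2(v+\bar v)|\nabla p|^2 .
\]
From $\dv(v^2\nabla(\bar v/v))=0$ one computes $\cT\rho=p<1$. Thus $vp$ is a positive supersolution of $\cL-\rho/v$. This gives the Hardy inequality
\begin{equation}\label{hardy}
\int v\rho\,\phi^2\le\int v^2|\nabla\phi|^2
\end{equation}
for bounded Lipschitz functions $\phi$ tending to zero at both ends.

Put $\omega=(1+N^2+|\nabla N|^2)^{1/2}$ and $q=\omega|\Rm|^2$. Since $|\nabla^2N|\lesssim|N|$, we have $|\nabla\omega|\lesssim\omega$. By \eqref{field}, there is $C_0=C_0(n)\ge1$ with $|\cL u|+|\Delta N|\le C_0\ep q$. For a constant $K=K(n)$, to be fixed in Lemma \ref{mu}, define
\[
e=(q-K\rho)_+,\qquad b=f+C_0\ep\,\cT e,\qquad \mu=\int\big(2v^2\Gamma^2+C_0\ep\,ve\big).
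\]
Then $b$ is the potential of a non-negative source of total mass $\mu$. The symmetry of the Green's function and the usual energy bound for truncated potentials give
\begin{equation}\label{potential}
\int v\rho\,b\le\mu,\qquad \int v^2|\nabla\min\{b,c\}|^2\le c\mu\quad(c>0).
\end{equation}

\begin{prop}[Bounds where $b$ is small]\label{good}
There is $\delta=\delta(n)>0$ such that, if $C_0K\ep\le\delta$ and $b(x)\le2\delta$, then on $B_5(x)$
\[
\tfrac12\le y\le2,\qquad \|\Psi^{-1}\|\le2,\qquad |\nabla b|\le C,\qquad |\nabla^kN|\le C_kv\quad(k\ge1).
\]
The constants $\delta$, $C$ and $C_k$ do not depend on $K$.
\end{prop}

\begin{proof}
Let $b_1=C_0\ep\,\cT q$. Then $|y-1|\le b_1$, and $f(x)+b_1(x)\le b(x)+C_0K\ep\le3\delta$. Both $f$ and $b_1$ are non-negative supersolutions for $\dv(v^2\nabla\,\cdot\,)$, and $v\approx v(x)$ on balls of bounded radius. By the weak Harnack inequality, their averages over $B_{20}(x)$ are $O(\delta)$.

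As $|\nabla f|\lesssim1$, volume comparison gives $f\lesssim\delta^{1/(n+1)}$ on $B_{10}(x)$. The eigenvalues of $\Psi^*\Psi$ are at most $1$ and have mean $1-f$. So they are at least $\frac12$ if $\delta$ is small.

Testing the equation for $b_1$ with a cutoff function with bounded gradient and Laplacian gives $\avg_{B_{15}(x)}\ep q\lesssim\delta v(x)$. Lemma \ref{interior}, together with $|\nabla\omega|\lesssim\omega$, improves this to
\begin{equation}\label{source}
\ep\,\omega|\hat\nabla^k\Rm|^2\le C_k\delta v\qquad\text{on }B_{14}(x),\quad k\ge0 .
\end{equation}
The local maximum principle now gives $b_1\lesssim\delta$ on $B_{10}(x)$, which proves the bound on $y$. The function $b-f$ lies between $0$ and $b_1$, and its source is $O(v^2)$ by \eqref{source}. So its gradient is bounded on $B_5(x)$. Finally, $|u|\le2v$ on $B_{10}(x)$, and $-\Delta N$ is the product of $N$ and a component of $Q(\Rm)$. By \eqref{source}, all derivatives of $\Delta u$ are $O(v)$. Interior estimates for $u$ complete the proof.
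\end{proof}

We call $\Omega=\{b>\delta\}$ the \emph{exceptional set} and put $\cB=\Omega\cup\bar\Omega$. Let $\cU$ be the open $5$-neighbourhood of $\{b\le2\delta,\ \bar b\le2\delta\}$. Then $X=\cU\cup\cB$; at this stage $\cU$ could be empty. Proposition \ref{good}, applied at a point and at its mirror image, gives
\begin{equation}\label{onU}
|N|<1,\quad v\approx1+N,\quad \bar v\approx1-N,\quad |\nabla^kN|\le C_k(1-N^2)\quad(k\ge1)\qquad\text{on }\cU .
\end{equation}
We use the cutoff functions $\chi_1=\min\{1,(2-b/\delta)_+\}$ and $\chi=\chi_1\bar\chi_1$. Their gradients are bounded. The function $\chi$ is even, is supported in $\cU$, and equals $1$ outside $\cB$. By \eqref{potential} and \eqref{onU},
\begin{equation}\label{chi}
\int_{\{N\le3/4\}}v^2|\nabla\chi|^2\lesssim\mu .
\end{equation}

\section{Deviation from the spherical solutions}\label{sec:model}

In this section we attach a spherical solution to each point of $\cU$, and we express the curvature of $\tilde g$ through the deviation from it. On $\cU$, put
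\[
s=\frac{|\nabla N|^2}{1-N^2},\qquad \nu=\frac{\nabla N}{|\nabla N|},
\]
where $\nu$ is any unit vector if $\nabla N=0$. By \eqref{onU}, we have $s\lesssim|\nabla N|$ and $s\le s_0$ for some $s_0=s_0(n)$. A \emph{coefficient} is a smooth function of $(N,s)\in[-1,1]\times[0,s_0]$ whose derivatives of each order are bounded uniformly in the couplings. The letter $a$ stands for a coefficient which may change at each occurrence.

For the solutions \eqref{BDW} we have $|\nabla N|=\frac12\partial_r(N^2)$ and $r\partial_r\psi=-n\cP/\cP'$. Therefore
\begin{equation}\label{spsi}
s=\frac{(n-2)^2}{4\lambda^2}\,\psi,\qquad\text{where}\quad
\lambda=\frac{(n-2)\psi\cP'(\psi)}{n\cP(\psi)-2\psi\cP'(\psi)} .
\end{equation}
For small $\ep$ this determines $\psi$ and $\lambda$ as functions of $s\in[0,s_0]$, with $\lambda=1+\ep sa$. The curvature operator of the corresponding metric $\hat g$ is diagonal. Its eigenvalue is $\psi$ on planes tangent to the spheres, $-\frac{2\lambda s}{n-2}$ on mixed planes, and
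\[
k(s)=-\tfrac12\partial_r^2(N^2)=\tfrac{2(n-1)}{n-2}\,s\,(1+\ep sa)
\]
on the plane spanned by $\partial_\tau$ and $\nu$. The slice is made flat by a conformal factor $v_0^{4/(n-2)}$ with $\nabla\log v_0=\frac{n-2}2\frac{1-N}r\nu=\lambda\nabla N/(1+N)$.

We return to the given black hole. On $\cU$, let $\cK$ be the curvature tensor with the eigenvalues just listed, and define
\[
S=\Rm-\cK,\qquad Y=\frac{\lambda(s)\nabla N}{1+N},\qquad \zeta=Y-\nabla\log v .
\]
Note that $|\cK|\lesssim s$. The Weyl part of the spatial part of $S$ is $W$, because $\cK$ is invariant under the rotations $O(n-1)$ fixing $\nu$. Let $H$ be the Einstein tensor of the spatial part of $S$. The other components of $S$ are given by the even symmetric tensor $Z$ in
\begin{equation}\label{hess}
\nabla^2N=N(\cH+Z),\qquad \cH=\tfrac{2\lambda s}{n-2}(g-\nu\otimes\nu)-k(s)\,\nu\otimes\nu .
\end{equation}
We write $z=sZ(\nu,\nu)$. By \eqref{hess}, every coefficient $A$ satisfies
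\begin{equation}\label{gradA}
\nabla A=\frac{(\cX A)\nabla N+2N(\partial_sA)\,Z\nabla N}{1-N^2},\qquad
\cX=(1-N^2)\partial_N+2N\big(s-k(s)\big)\partial_s .
\end{equation}
The term containing $Z$ is $O(|S|)$ by \eqref{onU}.

Every pair $(N,s)$ with $|N|<1$ and $0<s\le s_0$ occurs at a point of a local, doubled solution \eqref{BDW}: take $r^2=(1-N^2)/\psi$ and $2m=r^n\cP(\psi)$. This gives the following principle, in which the case $s=0$ follows by continuity.
\begin{itemize}
\item[(P)] An invariant pointwise identity between $N$, $\nabla N$ and $\Rm$ which holds for the solutions \eqref{BDW} holds on $\cU$ with $\Rm$ replaced by $\cK$.
\end{itemize}
For example, $\Ric(\cK)=Q(\cK)$, and hence
\begin{equation}\label{ricS}
\Ric(S)=Q(\cK+S)-Q(\cK)=DQ(\cK)S+O(\ep|S|^2).
\end{equation}

\begin{lem}[Algebraic structure of $S$]\label{algebra}
On $\cU$ we have $|H-Z|+|\tr Z|\lesssim\ep|S|$ and $|S|\lesssim|W|+|Z|$. Moreover, each of
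\[
x_1=\tr Z,\qquad x_2=\tr H,\qquad x_3=(H-Z)(\nu,\nu)
\]
has the form $\ep az+O(\ep|S|^2)$.
\end{lem}

\begin{proof}
In an orthonormal frame, the time component of $\Ric(S)$ is $-\tr Z$. Its spatial part is the Ricci tensor of the spatial part of $S$, minus $Z$. So the first two claims follow from \eqref{ricS}, and each $x_j$ is a fixed linear combination of the time component, the $\nu\nu$ component and the trace of $\Ric(S)$.

The same components of $DQ(\cK)S$ are $O(n-1)$-invariant linear functionals of $(W,H,Z)$. There is no non-zero $O(n-1)$-invariant Weyl tensor, so these functionals are combinations of $x_1,x_2,x_3$ and $Z(\nu,\nu)$. The factors have the form $\ep sa$, because $DQ(0)=0$. Thus
\[
x_j=\ep s\sum_l a_{jl}x_l+\ep a_jz+O(\ep|S|^2),
\]
and we solve this system for the $x_j$.
\end{proof}

\begin{lem}[Interior estimate for $S$]\label{Sint}
If $B_2(x)\subset\cU$, then $|S|^2(x)+|\hat\nabla S|^2(x)\lesssim\avg_{B_1(x)}|S|^2$.
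\end{lem}

\begin{proof}
We check the hypotheses of Lemma \ref{interior}. The Killing field $\xi=\partial_\tau$ and the two-form $F=dN\wedge Nd\tau$ are smooth for $\hat g$, also at the horizon. They satisfy $\hat\nabla F=\Rm*\xi$ and $d(N^2)=F*\xi$, and $\hat\nabla\xi$ is a multiple of $F$. All covariant derivatives of $F$ are $O(1-N^2)$ on $\cU$. This follows from these identities and Lemma \ref{interior} where $|N|\le\frac12$, and from \eqref{onU} elsewhere.

The tensor $\cK$ is a sum of terms $a(s)(1-N^2)^{-1}F*F$. Hence $d^{\hat\nabla}\cK$ is an affine function of $\Rm$, whose linear part is a sum of terms $a(s)(1-N^2)^{-j}F^{*(2j-1)}*\xi*\Rm$ with $j=1,2$. By (P) and the Bianchi identity for \eqref{BDW}, this affine function vanishes at $\cK$. Since $d^{\hat\nabla}\Rm=0$, we get $d^{\hat\nabla}S=A*S$, where $A$ and its derivatives are bounded. The second hypothesis follows from the first equality in \eqref{ricS}.
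\end{proof}

For a one-form $\theta$, put
\begin{align*}
G[\theta]&=G-2\big(\nabla\theta-(\dv\theta)g\big)+\tfrac4{n-2}\,\theta\otimes\theta+\tfrac{2(n-3)}{n-2}|\theta|^2g,\\
E[\theta]&=\tfrac1{2(n-1)}\tr G[\theta]=\dv\theta+|\theta|^2-c_nR .
\end{align*}
If $\theta=\nabla\log w$, then $G[\theta]$ is the Einstein tensor of $w^{4/(n-2)}g$. In particular $\Ric(\tilde g)=G[Y-\zeta]$, and $G[Y]=0$ for the solutions \eqref{BDW}. From $\cL v=0$ we also obtain
\begin{equation}\label{picone}
\dv\big(v^2(\theta-\nabla\log v)\big)=v^2E[\theta]-v^2|\theta-\nabla\log v|^2 .
\end{equation}

\begin{lem}[Conformal curvature]\label{conf}
There is a coefficient $a_*$ such that, on $\cU$,
\begin{align}
u\,G[Y]&=\tfrac{1-N}2Z+O(\ep|S|),\label{c1}\\
v^2E[Y]&=\ep y^{-2}a_*z+O(\ep|S|^2),\label{c2}\\
v^2G[Y](\nabla N,\nabla N)&=y^{-2}\big(\tfrac14(1-N^2)^2+\ep a\big)z+O(|S|^2).\label{c3}
\end{align}
\end{lem}

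\begin{proof}
By \eqref{hess} and \eqref{gradA}, $G[Y]$ is affine in $S$. By (P) it has no constant term. Thus $G[Y]=H-2(\Xi-(\tr\Xi)g)$, where
\[
\Xi=\frac N{1+N}\Big(\lambda Z+\frac{2\lambda'(s)}{1-N^2}\,Z\nabla N\otimes\nabla N\Big).
\]
In particular,
\begin{align*}
uE[Y]&=\tfrac N2\big(\lambda\tr Z+2\lambda'z\big)+\tfrac u{2(n-1)}\tr H,\\
u\,G[Y](\nu,\nu)&=uH(\nu,\nu)+\lambda N\big(\tr Z-Z(\nu,\nu)\big).
\end{align*}
The claims follow from Lemma \ref{algebra}, $\lambda=1+\ep sa$ and $v=u/y$.
\end{proof}

We now define the quantities announced in the introduction:
\[
\cS=\int_{\cU}|S|^2+\int_{\cB}\Big((\omega^2+v^2)|\Rm|^2+|\nabla N|^2\Big),\qquad
\cZ=\int_{\cU}v^2|\zeta|^2,
\]
and $\cD=\tilde m+\cZ+\cS$. They are finite, since $\Rm$, $\nabla N$ and $\nabla v$ are square integrable. Unless fluxes at infinity are mentioned, the vector fields to which we apply the divergence theorem below are integrable, so the ends do not contribute.

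\begin{lem}[Size of the exceptional set]\label{mu}
On $\cU$ we have
\begin{equation}\label{gradN}
|\nabla N|^2\lesssim\rho+v^2|\zeta|^2+\bar v^2|\bar\zeta|^2 .
\end{equation}
If $K=K(n)$ is large enough, then $\mu\lesssim\tilde m+\ep\cD$.
\end{lem}

\begin{proof}
Since $\bar Y=-\lambda\nabla N/(1-N)$,
\[
\nabla p=p(1-p)\nabla\log\frac{\bar v}v=p(1-p)\Big(-\frac{2\lambda\nabla N}{1-N^2}+\zeta-\bar\zeta\Big).
\]
On $\cU$ we have $p(1-p)\approx v\bar v\approx1-N^2$, and \eqref{gradN} follows. Consequently, on $\cU$,
\[
q\lesssim|S|^2+|\nabla N|^2\lesssim\rho+|S|^2+v^2|\zeta|^2+\bar v^2|\bar\zeta|^2 .
\]
The resulting constant does not depend on $K$, and we choose $K$ larger than it. Then $\int_{\cU}ve\lesssim\cS+\cZ$. On $\cB$ we use $ve\le v\omega|\Rm|^2$. Together with \eqref{witten}, this proves the lemma.
\end{proof}

\section{Coercivity estimate}\label{sec:coercive}

In this section we use $\Psi$ as an almost parallel frame to bound the deviation of the curvature.

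\begin{prop}[Coercivity]\label{coercive}
We have $\cS\lesssim\tilde m+\cZ$.
\end{prop}

The spinors enter through the next lemma. We regard the curvature $\widetilde{\Rm}$ of $\tilde g$ as a two-form with values in endomorphisms, so that its Weyl part is $W$.

\begin{lem}\label{test}
If $T\in H^1$ is a tensor field supported in $\{b\le2\delta\}$, then
\[
\Big|\int\langle T,\widetilde{\Rm}\rangle\Big|\lesssim\int\Gamma\,\big(|T|+|\nabla T|\big).
\]
\end{lem}

\begin{proof}
On this set, $\Theta=(\tilde\nabla\Psi)\Psi^{-1}$ is $O(\Gamma)$ by Proposition \ref{good}, and the curvature of the spinor bundle is $d^{\tilde\nabla}\Theta-\Theta\wedge\Theta$. Apply the parallel projection from $\mathrm{End}(\mathbb S)$ onto $\mathfrak{so}(n)$. This gives $\widetilde{\Rm}=d^{\tilde\nabla}\Theta'+O(\Gamma^2)$ for a tensor $\Theta'=O(\Gamma)$. Since $\Gamma$ and $\tilde\nabla-\nabla$ are bounded, the claim follows by integration by parts.
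\end{proof}

\begin{proof}[Proof of Proposition \ref{coercive}]
Put $\Lambda=\mu+\ep\cS+\sqrt{(\tilde m+\cZ)\cS}$. By Lemma \ref{mu}, it suffices to show that $\cS\lesssim\Lambda$.

\smallskip
\noindent\emph{Step 1. Weighted bounds on the exceptional set.}
Let $\eta=\min\{b/\delta,1\}$. By \eqref{potential} and $q\le K\rho+e$,
\begin{equation}\label{eta}
\int v^2|\nabla\eta|^2+\ep\int\eta\,vq\lesssim\mu .
\end{equation}
By \eqref{form} and integration by parts,
\begin{align*}
\int|\nabla(\eta v)|^2&\le2\int v^2|\nabla\eta|^2,\\
\int|\nabla(\eta u)|^2&\le2\int\big(u^2|\nabla\eta|^2+\eta^2|u||\cL u|\big).
\end{align*}
There is no flux at infinity, because $\eta u$ and $\eta v$ tend to zero and $\nabla u,\nabla v=O(r^{1-n})$. Bochner's formula gives
\[
\int\eta^2|\nabla^2N|^2\lesssim\int\Big(\eta^2(\Delta N)^2+\big(\eta^2+|\nabla\eta|^2\big)|\nabla N|^2\Big).
\]
Outside $\Omega$, Proposition \ref{good} gives $|u|+|\nabla N|+|\Delta N|\lesssim v$, so that $|u||\cL u|+(\Delta N)^2\lesssim\ep vq$. On $\Omega$ we have $\nabla\eta=0$ and $|u||\cL u|+(\Delta N)^2\lesssim\ep\omega^2|\Rm|^2$. Combining these facts with \eqref{eta} and the first inequality in \eqref{form}, we find
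\begin{equation}\label{step1}
\int_\Omega\Big((u^2+v^2)|\Rm|^2+|\nabla N|^2+|\nabla^2N|^2\Big)\lesssim\mu+\ep\cS .
\end{equation}

\smallskip
\noindent\emph{Step 2. The Weyl tensor.}
We first observe that $\int v^2(|W|^2+|\nabla W|^2)\lesssim\cS$. Indeed, at points $x$ with $B_1(x)\subset\cB$ we apply Lemma \ref{interior} to $\Rm$. At all other points $B_2(x)\subset\cU$, and we apply Lemma \ref{Sint}. The observation follows by integrating in $x$, using volume doubling and $|\nabla v|\lesssim v$.

Lemma \ref{test} with $T=\chi_1v^2W$ and \eqref{witten} now give $\int\chi_1v^2|W|^2\lesssim\sqrt{\tilde m\cS}$. Outside $\Omega$ we have $\chi_1=1$ and $|u|\le2v$. With \eqref{step1}, this yields $\int u^2|W|^2\lesssim\Lambda$. Since $|W|$ is even and $u^2+\bar u^2\ge\frac12$,
\begin{equation}\label{step2}
\int|W|^2\lesssim\Lambda .
\end{equation}

\smallskip
\noindent\emph{Step 3. The integral over $\cB$.}
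By \eqref{field}, $|\Rm|\lesssim|W|+|\nabla^2N/N|$. At every point either $|N|\ge\frac12$ or $u\ge\frac14$. Hence
\[
|\Rm|^2\lesssim|W|^2+|\nabla^2N|^2+u^2|\Rm|^2 .
\]
Also $\omega^2\lesssim1+u^2+|\nabla N|^2$. So \eqref{step1} and \eqref{step2} bound the integral of $(\omega^2+v^2)|\Rm|^2+|\nabla N|^2$ over $\Omega$ by $C\Lambda$. On $\bar\Omega\setminus\Omega$ we have $v\le2u\lesssim\omega$, and the functions $\omega$, $|\Rm|$ and $|\nabla N|$ are even. The same bound therefore holds over $\cB$. Since $|S|\lesssim|\Rm|+|\nabla N|$, we also get $\int_{\cU\cap\cB}|S|^2\lesssim\Lambda$.

\smallskip
\noindent\emph{Step 4. The tensor $Z$.}
The forms $Y$ and $\zeta$ are bounded on $\cU$, so
\[
G[Y]=\Ric(\tilde g)-2\big(\nabla\zeta-(\dv\zeta)g\big)+O(|\zeta|).
\]
Pair this identity with $T=\chi uZ$ and integrate. By \eqref{onU} and Lemma \ref{Sint}, $\int v^{-2}(|T|^2+|\nabla T|^2)\lesssim\cS$. We apply Lemma \ref{test} to the first term on the right and integrate the second by parts. With \eqref{c1}, we obtain
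\[
\int\chi\,\tfrac{1-N}2\,|Z|^2\lesssim\ep\cS+\sqrt{(\tilde m+\cZ)\cS}.
\]
The left side equals $\frac12\int\chi|Z|^2$, because $\chi|Z|^2$ is even. Lemma \ref{algebra} and \eqref{step2} now give $\int_{X\setminus\cB}|S|^2\lesssim\Lambda$.
\end{proof}

\section{The linear term}\label{sec:linear}

The expression \eqref{c2} is linear in the deviation. In this section we show that its integral is nevertheless of quadratic size.

\begin{prop}[Linear term]\label{linear}
For every coefficient $a_0$,
\[
\Big|\int\chi\,y^{-2}a_0z\Big|\lesssim\cD .
\]
\end{prop}

We write $\mathcal I\simeq\mathcal I'$ if $|\mathcal I-\mathcal I'|\lesssim\cD$. On $\cU$ we put
\[
\dev=|S|+v|\zeta|+v\Gamma+\mathbf 1_{\cB}|\nabla N|,\qquad\text{so that}\quad\int_{\cU}\dev^2\lesssim\cD,\quad |\nabla\chi||\nabla N|\lesssim\dev .
\]
A coefficient is called \emph{central} if it vanishes for $|N|\ge\frac12$. Note that $v\approx1$ on $\cU\cap\{|N|\le\frac12\}$. The proof uses three lemmas. The first concerns the vector field $V=H\nabla N$, which is $O(v|S|)$.

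\begin{lem}[Divergence identity]\label{transport}
There is an operator of the form $\cM=(1+\ep a)\big(\cX-\frac{4N}{n-2}+\ep a\big)$ such that, for every coefficient $A$,
\begin{equation}\label{divAV}
\dv(y^{-2}AV)=y^{-2}(\cM A)z+O(\dev^2)\qquad\text{on }\cU .
\end{equation}
For every coefficient $a_0$ there are coefficients $A_\pm$ with $\cM A_\pm=a_0$ on $\{\pm N\ge-\frac34\}$.
\end{lem}

\begin{proof}
Let $G_0=G-H$ be the Einstein tensor of the spatial part of $\cK$. Then $V=G\nabla N-\sigma(s)\nabla N$, where
\[
\sigma=G_0(\nu,\nu)=-\tfrac{(n-1)(n-2)}2\psi=-\tfrac{2(n-1)}{n-2}\,s\,(1+\ep sa).
\]
Since $\dv G=0$, the divergence $\dv V=\langle G,\nabla^2N\rangle-\sigma\Delta N-\sigma'\langle\nabla s,\nabla N\rangle$ is a polynomial in $S$. By (P) it has no constant term. So \eqref{hess} and \eqref{gradA} give
\[
\dv V=N\big(\langle H,\cH\rangle+\langle G_0,Z\rangle-\sigma\tr Z-2\sigma'z+\langle H,Z\rangle\big).
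\]
Both $\cH$ and $G_0$ equal $\frac{2s}{n-2}(g-n\,\nu\otimes\nu)$ up to terms $\ep sa\,g$ and $\ep sa\,\nu\otimes\nu$. By Lemma \ref{algebra},
\begin{align*}
\dv V&=N\Big(-\frac{4n}{n-2}+\frac{4(n-1)}{n-2}+\ep a\Big)z+O(|S|^2),\\
\langle V,\nabla N\rangle&=(1-N^2)\big((1+\ep a)z+O(|S|^2)\big).
\end{align*}
Now \eqref{divAV} follows from \eqref{gradA} and $\nabla\log y=\zeta-(\lambda-1)\nabla N/(1+N)$.

For the second claim, write the equation as $\cX A+cA=a_1$, where $c=-\frac{4N}{n-2}+\ep a$ and
\[
\cX=(1-N^2)\partial_N-\tfrac{2n}{n-2}Ns(1+\ep sa)\partial_s .
\]
Extend $a_1$ and the coefficients $a$ to all $s\ge0$ with compact support, and let $\Phi_t$ be the flow of $\cX$. The orbits starting in $\{N\ge-\frac34,\ s\le s_0\}$ converge uniformly to the hyperbolic sink $(1,0)$. Hence the derivatives of $\Phi_t$ are bounded on this set, uniformly in $t\geq0$. At the sink, $c\le-\frac2{n-2}$. Therefore
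\[
A_+=-\int_0^\infty\exp\Big(\int_0^tc\circ\Phi_{t'}\,dt'\Big)\,a_1\circ\Phi_t\,dt
\]
converges with all derivatives and solves the equation. We extend it to $N<-\frac34$ as a coefficient. The function $A_-$ is obtained in the same way from the backward flow, which converges to $(-1,0)$, where $c\ge\frac2{n-2}$.
\end{proof}

Let $A_*$ solve $\cM A_*=a_*$ on $\{N\le\frac34\}$, with $a_*$ as in \eqref{c2}, and define
\[
I=v^2\zeta-\ep y^{-2}A_*V .
\]
By \eqref{picone}, \eqref{c2} and \eqref{divAV}, the linear terms in $\dv I$ cancel. Thus
\begin{equation}\label{current}
|I|\lesssim v\dev,\qquad|\dv I|\lesssim\dev^2\qquad\text{on }\cU\cap\{N\le\tfrac34\}.
\end{equation}

\begin{lem}[Fluxes through the horizon]\label{flux}
If $a_1$ is central, then $\int\chi a_1\langle I,\nabla N\rangle\simeq0$.
\end{lem}

\begin{proof}
On $\{\pm N\ge0\}$, let $P_\pm$ solve $\cX P_\pm=(1-N^2)a_1$, with $P_\pm=0$ for $|N|\ge\frac12$. By \eqref{gradA}, $\nabla P_\pm=a_1\nabla N+O(|S|)$. If $\Sigma_i$ meets $\cU$, then $(N,s)=(0,\kappa_i^2)$ on $\Sigma_i$. So $P_--P_+$ equals a constant $c_i=O(1)$ there. For the other components put $c_i=0$. After division by a dimensional constant we may assume $|c_i|\le1$. Let $F_0$ and $F_1$ be given by Lemma \ref{twist}.

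By \eqref{gradN} and \eqref{hardy},
\[
\int_{\cU\cap\{|N|\le1/2\}}(1-F_0)^2|\nabla N|^2\lesssim\tilde m+\cZ .
\]
By the Cauchy--Schwarz inequality we may therefore insert the factor $F_0$ into the integral. Then
\begin{align*}
\int\chi a_1\langle I,\nabla N\rangle&\simeq\int\chi F_0a_1\langle I,\nabla N\rangle
\simeq\sum_\pm\int_{M_\pm}\dv(\chi F_0P_\pm I)\\
&=\sum_ic_i\int_{\Sigma_i}\chi F_0\langle I,\nu\rangle
=\int_{M_-}\dv(\chi F_1I)\simeq0 .
\end{align*}
In the second and the last relation we expanded the divergence and used \eqref{current}, \eqref{chi}, and Lemmas \ref{twist} and \ref{mu}. The end of $M_-$ does not contribute, because $\chi I=o(r^{1-n})$ there.
\end{proof}

\begin{lem}[The Ricci tensor of $\tilde g$]\label{ricci}
If $a_1$ is central, then $\int\chi a_1v^2\,\Ric(\tilde g)(\nabla N,\nabla N)\simeq0$.
\end{lem}

\begin{proof}
In a $\tilde g$-orthonormal frame $(e_i)$, define the $(1,2)$-tensor
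\[
B^i{}_{jk}=|\Psi|^{-2}\operatorname{Re}\langle e_i\cdot\tilde\nabla_j\Psi,\,e_k\cdot\Psi\rangle .
\]
On $\cU$ we have $|B|\lesssim\Gamma$. The Dirac equation implies $\sum_ie_i\cdot\tilde\nabla_i\tilde\nabla_j\Psi=\frac12\Ric(\tilde g)(e_j)\cdot\Psi$, and hence
\begin{equation}\label{ricB}
\Ric(\tilde g)_{jk}=2\tilde\nabla_iB^i{}_{jk}+O(\Gamma^2).
\end{equation}
Lower the first index of $B$ with $g$. The Dirac equation and the Clifford relations give
\[
g^{ij}B_{ijk}=0,\qquad B_{ijk}+B_{kji}=g_{ik}\,\partial_j\log(1-f).
\]
Thus the three traces of $B$ are constant multiples of $\nabla\log(1-f)$, and $B(\nu,\nu,\nu)=\frac12\partial_\nu\log(1-f)$.

Insert \eqref{ricB} into the integral and integrate by parts. Both $\tilde\nabla-\nabla$ and $\nabla\log v$ are linear in $Y-\zeta$, while $\nabla^2N$ and $\nabla a_1$ are given by \eqref{hess} and \eqref{gradA}. The terms containing $\zeta$, $Z$ or $\nabla\chi$ are $O(\dev^2)$. In each of the others, $\chi v^2B$ is multiplied by a central coefficient and contracted with three copies of $\nabla N$ and with the metric. Hence there is a central coefficient $a_2$ such that
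\[
\int\chi a_1v^2\,\Ric(\tilde g)(\nabla N,\nabla N)\simeq\int\chi a_2v^2|\nabla N|^2\langle\nabla N,\nabla\log(1-f)\rangle .
\]
We integrate by parts once more. The divergence of $\chi a_2v^2|\nabla N|^2\nabla N$ is $O(|\nabla N|^2)$, and $|\log(1-f)|\lesssim f\le\min\{b,1\}$ on $\cU$. By \eqref{gradN} and \eqref{potential}, the right side is bounded by
\[
C\int_{\cU\cap\{|N|\le1/2\}}f|\nabla N|^2\lesssim\mu+\cZ\lesssim\cD .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
By \eqref{divAV} and $|\nabla\chi||V|\lesssim\dev^2$, we have $\int\chi y^{-2}(\cM A)z\simeq0$ for every coefficient $A$. Choose $A$ equal to $A_\pm$ for $\pm N\ge\frac12$. Then $a_0-\cM A$ is central. So we may assume that $a_0$ is central.

Put $\Pi=|\nabla N|^2g-\nabla N\otimes\nabla N$. Expanding $\Ric(\tilde g)=G[Y-\zeta]$ gives
\begin{align*}
\Ric(\tilde g)(\nabla N,\nabla N)={}&G[Y](\nabla N,\nabla N)-2\langle\Pi,\nabla\zeta\rangle\\
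&-\tfrac{4(n-1)}{n-2}|\nabla N|^2\langle Y,\zeta\rangle+O(|\zeta|^2).
\end{align*}
Multiply by $\chi a_1v^2$, with $a_1$ central, and integrate the term containing $\Pi$ by parts. Since $\Pi\nabla N=0$, we have $|\Pi\nabla(\chi a_1v^2)|\lesssim\dev$. By \eqref{hess}, $\dv\Pi=a\nabla N+O(|S|)$. Lemma \ref{ricci} and \eqref{c3} therefore yield
\[
\int\chi a_1\Big(y^{-2}\big(\tfrac14(1-N^2)^2+\ep a\big)z+a\,\langle v^2\zeta,\nabla N\rangle\Big)\simeq0,
\]
where the coefficients $a$ do not depend on $a_1$. Substitute $v^2\zeta=I+\ep y^{-2}A_*V$. Lemma \ref{flux} removes the term containing $I$, and $\langle V,\nabla N\rangle=az+O(|S|^2)$. We arrive at
\[
\int\chi y^{-2}a_1a_3z\simeq0,\qquad a_3=\tfrac14(1-N^2)^2+\ep a,
\]
with $a_3$ independent of $a_1$. For small $\ep$ we have $a_3\ge\frac18$ on $\{|N|\le\frac12\}$, so we may take $a_1=a_0/a_3$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

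We first show that
\begin{equation}\label{final}
\tilde m+\cZ\lesssim\ep\cD .
\end{equation}
Let $\beta:\mathbb R\to[\frac12,2]$ be the continuous non-increasing function with $\beta(y)=1/y$ on $[\frac12,2]$. Put $Y_1=Y-\nabla\log u$ on $\cU$, so that $v|Y_1|\lesssim\ep|\nabla N|^2$. Define on $X$ the vector field
\[
J=\beta(y)\,v^2\nabla y+\chi v^2Y_1 .
\]
By \eqref{yexp}, its flux at the end of $M_+$ is $\frac{n-2}2|S^{n-1}|\tilde m$. Its flux at the other end is zero, because $v^2\nabla y=v\nabla u-u\nabla v=O(r^{3-2n})$ there.

Outside $\cU$, we have
\[
\dv J=\beta'(y)v^2|\nabla y|^2-\beta(y)\,v\,\cL u\le C\ep\,v\omega|\Rm|^2 .
\]
On $\cU$, we have $J=v^2(\theta-\nabla\log v)$ with $\theta=\nabla\log u+\chi Y_1$. Here $\theta-\nabla\log v=\zeta-(1-\chi)Y_1$, and
\[
E[\theta]=\chi E[Y]-(1-\chi)\frac{\cL u}u+\langle\nabla\chi,Y_1\rangle-\chi(1-\chi)|Y_1|^2 .
\]
Recall that $\chi=1$ outside $\cB$. By \eqref{picone} and \eqref{c2}, it follows that on $\cU$
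\[
\dv J\le-\tfrac12v^2|\zeta|^2+\ep\chi y^{-2}a_*z+C\ep\Big(|S|^2+\mathbf 1_{\cB}\big(|\Rm|^2+|\nabla N|^2\big)\Big).
\]
Integrating over $X$, we obtain
\[
\tfrac{n-2}2|S^{n-1}|\,\tilde m+\tfrac12\cZ\le\ep\int\chi y^{-2}a_*z+C\ep\cS .
\]
Proposition \ref{linear} now gives \eqref{final}.

By Proposition \ref{coercive} and \eqref{final}, $\cD\le C\ep\cD$. Hence $\cD=0$ if $\ep\le\ep_0(n)$. Lemma \ref{mu} then gives $\mu=0$, so $b\equiv0$ and $\cU=X$. Thus $|N|<1$ and $S=0$ on all of $X$.

It remains to identify the solution. By \eqref{gradA},
\begin{equation}\label{ode}
\nabla s=\frac{2N(s-k(s))}{1-N^2}\,\nabla N .
\end{equation}
In particular $|\nabla s|\lesssim s$. Since $s>0$ on $\Sigma$, we have $s>0$ everywhere. So the proper function $N:M\to[0,1)$ has no critical points, and its gradient flow identifies $M$ with $\Sigma\times[0,1)$. It follows that $\Sigma$ is connected. It is also simply connected, because any loop can be pushed into the end of $M$. Being totally geodesic, $\Sigma$ has constant curvature $\psi(\kappa_1^2)>0$. Hence it is the round sphere of radius $r_h=\psi(\kappa_1^2)^{-1/2}\gtrsim1$.

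By \eqref{ode}, $s$ is a function of $N$. It solves the same initial value problem as for the black hole \eqref{BDW} with horizon radius $r_h$. By \eqref{hess} with $Z=0$, the level sets of $N$ are umbilic, with principal curvature $\frac{2\lambda sN}{(n-2)|\nabla N|}$. Thus $|\nabla N|$ and the induced metrics of the level sets are the same functions of $N$ as in \eqref{BDW}. The two solutions are therefore isometric, and in particular they have the same mass. \qed

\appendix

\section{Interior estimates for curvature tensors}

We prove the estimate used in Sections \ref{sec:double}--\ref{sec:coercive}. By (B2), $\hat g$ extends smoothly over $\Sigma_i$ when $\tau$ is given the period $2\pi/\kappa_i$. Smoothness of tensors at the horizon is understood in this sense. Norms of $\tau$-independent tensors are regarded as even functions on $X$.

\begin{lem}[Interior estimate]\label{interior}
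Let $T$ be a smooth $\tau$-independent field of algebraic curvature tensors for $\hat g$ over $B_2(x)$. Suppose that
\[
d^{\hat\nabla}T=A*T,\qquad \Ric(T)=\ep A'*T,
\]
where $A$, $A'$ and their covariant derivatives of each order are bounded in terms of $n$ and the order. If $\ep$ is small, then
\[
|\hat\nabla^kT|^2(x)\le C_k\avg_{B_1(x)}|T|^2,\qquad k\ge0 .
\]
The hypotheses hold for $T=\Rm$ at every $x\in X$.
\end{lem}

\begin{proof}
Along a unit speed geodesic in $M$ we have $N''\ge-N$. By Sturm comparison, distinct components of $\Sigma$ are at distance at least $\pi$. Hence, for a suitable period of $\tau$, the unit $\hat g$-ball about any given point lies in a smooth manifold with $|\Rm|\le1$. Pull $\hat g$ back by the exponential map. On a ball of radius $r_0=r_0(n)$ we obtain harmonic coordinates in which the metric is bounded in $C^{1,\alpha}$ \cite{JK}.

Regard $T$ as a two-form with values in two-forms. Contracting $d^{\hat\nabla}T$ expresses the divergence $\delta^{\hat\nabla}T$ through $d^{\hat\nabla}T$ and $\hat\nabla\Ric(T)$. For $T=\Rm$, the Bianchi identity and $\Ric(\hat g)=Q(\Rm)$ thus give
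\[
(d^{\hat\nabla}+\delta^{\hat\nabla})\Rm=DQ(\Rm)*\hat\nabla\Rm,\qquad|DQ(\Rm)|\lesssim\ep .
\]
The operator on the left is elliptic. For small $\ep$, the right side is absorbed in its interior $W^{1,2n+2}$ estimate, so $\Rm$ is bounded in $C^{1/2}$. Schauder estimates for this system and for the metric in harmonic coordinates then bound all derivatives of the metric. This proves the last claim, with $A=0$ and $A'$ a polynomial in $\Rm$.

In general, $T$ solves a linear first-order system with uniformly smooth coefficients. Its symbol differs from that of $d^{\hat\nabla}+\delta^{\hat\nabla}$ by $O(\ep)$, and so is injective. Interior estimates give
\begin{equation}\label{supest}
|\hat\nabla^kT|(x')\le C_kr^{-k}\sup_{B_r(x')}|T|\qquad\text{for }x'\in B_1(x),\ r\le r_0 .
\end{equation}
Let $x'$ maximize $(1-d(x,\cdot))^{n/2}|T|$ on $B_1(x)$, and put $r=1-d(x,x')$. Then $|T|\le2^{n/2}|T|(x')$ on $B_{r/2}(x')$. By \eqref{supest} with $k=1$, we have $|T|\ge\frac12|T|(x')$ on $B_{cr}(x')$ for some $c=c(n)>0$. By volume comparison, this ball has volume at least $C^{-1}r^n|B_1(x)|$. Therefore
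\[
\sup_{B_{1/2}(x)}|T|^2\lesssim r^n|T|^2(x')\lesssim\avg_{B_1(x)}|T|^2,
\]
and \eqref{supest} at $x$ completes the proof.
\end{proof}

\end{document}
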